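\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\edc}{edc}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{The Price of Symmetry for Determinantal Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2015, Landsberg and Ressayre proved an exponential lower bound for equivariant determinantal representations of the permanent. A representation is equivariant if every symmetry of the polynomial is induced by a symmetry of the determinant. They asked whether every polynomial that is characterized by its symmetries has such a representation, and how much larger than an unrestricted one it must be. In this paper we answer both questions. Every complex form with a determinantal representation of size~$s$ has an equivariant one of size at most $\binom{2s}{s}-1$. On the other hand, for each $s\ge5$ we exhibit a form that is characterized by its symmetries and has a representation of size~$s$, but no equivariant one of size less than $\binom{2s-4}{s-2}-1$. Thus, in the worst case, requiring symmetry increases the size from $s$ to $\Theta(4^s/\sqrt{s})$. We also determine the exact equivariant complexities of Pfaffians and of sums of three products. Both are exponential, although these forms have representations of polynomial size.
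\end{abstract}

\maketitle

\section{Introduction}

Determinants provide one of the basic models of algebraic computation. Valiant~\cite{Val79} showed that every polynomial~$P$ on a complex vector space~$V$ can be written as $P(w)=\det A(w)$ with an affine map $A:V\to\CC^{n\times n}$. Such a map is a \emph{determinantal representation} of \emph{size}~$n$, and the smallest possible size is the \emph{determinantal complexity} $\dc(P)$. Much of the work on this measure is motivated by Valiant's conjecture that $\dc(\perm_m)$ is not bounded by a polynomial in~$m$, where $\perm_m$ is the permanent of an $m\times m$ matrix.

Both the determinant and the permanent are \emph{characterized by their symmetries}: up to scaling, no other form of the same degree is fixed by all the linear maps that fix them. This property is central to the program of Mulmuley and Sohoni~\cite{MS01}. It led Landsberg and Ressayre~\cite{LR17} to study \emph{equivariant} representations. In these, every symmetry of~$P$ can be carried out on the matrix~$A(w)$ by row operations, column operations, and transposition. The smallest size of an equivariant representation is denoted by $\edc(P)$; see Section~\ref{sec:def} for precise definitions.

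Quadrics illustrate the difference between the two measures. For $x,y\in\CC^r$ and $w\in\CC^{2r}$ we have
\[
 x^\T y=\det\begin{pmatrix}0&-x^\T\\ y&I_r\end{pmatrix}
 \qquad\text{and}\qquad
 w^\T w=\det\begin{pmatrix}0&-w^\T\\ w&I_{2r}\end{pmatrix}.
\]
These represent the same quadric in different coordinates. In the second matrix, an orthogonal transformation~$g$ of~$w$ amounts to conjugation by $\operatorname{diag}(1,g)$. The first matrix is smaller, but it depends on a splitting of the variables. For $r\ge3$, the quadric has $\dc=r+1$ and $\edc=2r+1$ (see~\cite{MR04,LR17}). So here symmetry costs a factor of about two.

The main result of~\cite{LR17} is that $\edc(\perm_m)=\binom{2m}{m}-1$ for $m\ge3$. A way of making representations equivariant at polynomial cost would therefore give an exponential lower bound on $\dc(\perm_m)$. Landsberg and Ressayre ask whether this is possible for the permanent. For general forms they leave open even whether $\edc(P)$ is finite, and they pose the following problem~\cite[end of Sect.~2.1]{LR17}: ``Does every $P$ that is determined by its symmetry group admit a determinantal representation that respects its symmetries? For those $P$ that do, how much larger must such a determinantal representation be from the size of a minimal one?''

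The closest earlier results concern \emph{regular} representations, i.e., those for which $A(0)$ has rank $n-1$. Regular equivariant representations of the $m\times m$ determinant need size $\binom{2m}{m}-1$~\cite{LR17}, whereas Ikenmeyer and Landsberg~\cite{IL17} gave regular representations of size $O(m^3)$. This does not separate $\edc$ from $\dc$, since both equal~$m$ for the determinant. We are not aware of an earlier proof of a superpolynomial gap between them.

\medskip
We settle both parts of the quoted problem. Every form has an equivariant representation, and
\[
 \edc(P)\le\binom{2\dc(P)}{\dc(P)}-1
\]
holds without any assumption on its symmetry group (Theorem~\ref{thm:upper}). This bound is optimal up to a constant factor, even among forms that are characterized by their symmetries (Corollary~\ref{cor:main}). The example that shows this is a generic determinant in which some entries of the first row and the first column are set to zero:
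\begin{equation}\label{eq:F}
 F_m=\det\begin{pmatrix} t&y&0\\ z&x&v^\T\\ 0&u&Y\end{pmatrix}
 =(tx-yz)\det Y-t\,v^\T\adj(Y)\,u .
\end{equation}
Here $t,x,y,z$ are scalar variables, $u$ and~$v$ are columns of $m$ variables, and $Y$ is an $m\times m$ matrix of variables. Because of the zeros, $F_m$ does not change if we transpose only the lower right block of order $m+1$, leaving $y$ and~$z$ in place. We show that this additional symmetry forces every equivariant representation of~$F_m$ to restrict to a \emph{regular} one of $\det Y$, and hence to have size at least $\binom{2m}{m}-1$.

Section~\ref{sec:def} contains the definitions and some auxiliary results, among them a general version of the bound of~\cite{LR17} for regular representations. We prove the lower bound for~$F_m$ in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. In Section~\ref{sec:exact} we compute $\edc$ exactly for Pfaffians and for sums of three products. Section~\ref{sec:concl} states what remains open.

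\section{Determinantal Representations, Lifts, and Regularity}\label{sec:def}

All vector spaces are complex and finite dimensional. A \emph{form} is a nonzero homogeneous polynomial of positive degree. Groups are linear algebraic groups, and reductive groups need not be connected. For standard facts on representations of $\SL_m$ we refer to~\cite{FH91}.

\begin{definition}
The \emph{symmetry group} of a form~$P$ on~$V$ is
\[
 G_P=\{g\in\GL(V):P\circ g\in\CC P\}.
\]
The form~$P$ is \emph{characterized by its symmetries} if every form of the same degree that is invariant under all $g\in\GL(V)$ with $P\circ g=P$ is a multiple of~$P$.
\end{definition}

\begin{definition}
Let $A:V\to\CC^{n\times n}$ be affine. A \emph{lift} of $g\in\GL(V)$ is a pair $(L,R)\in\GL_n\times\GL_n$ that satisfies one of the two identities
\[
 A(gw)=LA(w)R^{-1}\qquad\text{or}\qquad A(gw)=LA(w)^\T R^{-1}
\]
in $w\in V$. In the first case the lift is \emph{direct}. The map~$A$ \emph{respects} a group acting linearly on~$V$ if every element of the group has a lift. A determinantal representation of~$P$ is \emph{equivariant} if it respects~$G_P$.
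\end{definition}

By Frobenius' description of the symmetries of the determinant, this is the notion used in~\cite{LR17}. (There it is assumed that the first partial derivatives of~$P$ are linearly independent. We do not need this assumption, but all our examples satisfy it.)

Lifts are not unique. As in~\cite{LR17}, we first pass from individual lifts to a group action. We call a group \emph{admissible} if it is reductive and generated by its squares. Examples are tori and products of groups~$\SL_m$.

\begin{lemma}\label{lem:lift}
Let the affine map $A:V\to\CC^{n\times n}$ respect an admissible group~$H$. Then there are a reductive group~$\Gamma$, acting on~$V$ through a surjective homomorphism $\Gamma\to H$, and representations $L,R:\Gamma\to\GL_n$ with
\begin{equation}\label{eq:action}
 A(\gamma w)=L(\gamma)A(w)R(\gamma)^{-1}\qquad\text{for all }\gamma\in\Gamma,\ w\in V.
\end{equation}
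For $H=\SL_m\times\SL_m$ one can take $\Gamma=H$.
\end{lemma}

\begin{proof}
The triples $(h,L,R)$ in which $(L,R)$ is a direct lift of $h\in H$ form a closed subgroup~$\Gamma'$ of $H\times\GL_n\times\GL_n$. Applying any lift of~$h$ twice gives a direct lift of~$h^2$. Hence $\Gamma'\to H$ is surjective. By Mostow's theorem~\cite{Mos56}, $\Gamma'$ is the semidirect product of its unipotent radical and a reductive subgroup~$\Gamma$. The image of the unipotent radical in the reductive group~$H$ is trivial, so $\Gamma\to H$ is surjective as well.

If $H=\SL_m\times\SL_m$, then the surjection of the Lie algebra of~$\Gamma'$ onto the semisimple Lie algebra of~$H$ splits by Levi's theorem. Since $H$ is connected and simply connected, the splitting integrates to a homomorphism $H\to\Gamma'$ that is a right inverse of the projection.
\end{proof}

In the situation of~\eqref{eq:action}, the matrix $A(0)$ is a homomorphism of $\Gamma$-modules. Let $K$ be its kernel, $W$ an invariant complement of~$K$, and $C$ an invariant complement of its image. We identify the image with~$W$ by means of~$A(0)$. Then
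\begin{equation}\label{eq:blocks}
 A(w)=\begin{pmatrix}A_{11}(w)&A_{12}(w)\\ A_{21}(w)&I+A_{22}(w)\end{pmatrix}:\ K\oplus W\longrightarrow C\oplus W,
\end{equation}
where the four maps $w\mapsto A_{ij}(w)$ are linear and $\Gamma$-equivariant. The \emph{Schur complement}
\begin{equation}\label{eq:schur}
 S(w)=A_{11}(w)-A_{12}(w)\bigl(I+A_{22}(w)\bigr)^{-1}A_{21}(w)\in\Hom(K,C)
\end{equation}
is a $\Gamma$-equivariant rational map that is defined near the origin, with $S(0)=0$. Near the origin, $S(w)$ and $A(w)$ have the same corank. After choosing bases of $K$ and~$C$, we have
\begin{equation}\label{eq:unit}
 \det S(w)=\varepsilon(w)\det A(w)
\end{equation}
for a rational function~$\varepsilon$ that is defined and nonzero at the origin.

The kernel of the linear map $w\mapsto A_{11}(w)$ does not depend on any of these choices. It is the subspace
\[
 Z(A)=\{w\in V:\ \ell^\T A(w)r=0\text{ whenever }\ell^\T A(0)=0\text{ and }A(0)r=0\}.
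\]
This subspace will allow us to exploit a symmetry outside of~$H$.

\begin{lemma}\label{lem:Z}
If $g\in\GL(V)$ has a lift, then $gZ(A)=Z(A)$.
\end{lemma}

\begin{proof}
From the definition we get $Z(LAR^{-1})=Z(A)=Z(A^\T)$ for invertible $L$ and~$R$. Thus $g^{-1}Z(A)=Z(A\circ g)=Z(A)$.
\end{proof}

Let $P$ be a form of degree~$d$. For $0\le j\le d$, we denote by $D_j(P)$ the span of its partial derivatives of order $d-j$, and we set $D(P)=D_0(P)\oplus\dots\oplus D_d(P)$. The elements of $D_j(P)$ are homogeneous of degree~$j$, and we have $D_0(P)=\CC$ and $D_d(P)=\CC P$. The group $\GL(V)$ acts on polynomials by $g.f=f\circ g^{-1}$. The derivative $\partial_w$ in direction $w\in V$ satisfies
\begin{equation}\label{eq:chain}
 \partial_{gw}(g.f)=g.(\partial_wf).
\end{equation}
Hence every $D_j(P)$ is a $G_P$-module.

For quadrics, permanents, and determinants, the next bound is due to Landsberg and Ressayre~\cite{LR17}. We give a short proof that covers all the cases we need.

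\begin{proposition}\label{prop:regular}
Let $P$ be a form of degree $d\ge2$, and let $H$ be an admissible group that acts on~$V$ by elements of~$G_P$. Suppose that $D_1(P),\dots,D_{d-1}(P)$ are irreducible and pairwise non-isomorphic $H$-modules. Then every regular determinantal representation of~$P$ that respects~$H$ has size at least $\dim D(P)-1$.
\end{proposition}

\begin{proof}
Let $A$ be such a representation, of size~$n$. We apply Lemma~\ref{lem:lift} and write $A$ as in~\eqref{eq:blocks}, with $\dim K=\dim C=1$. Comparing the terms of degree~$d$ in~\eqref{eq:unit} gives
\begin{equation}\label{eq:product}
 \varepsilon(0)P(w)=(-1)^{d-1}A_{12}(w)A_{22}(w)^{d-2}A_{21}(w).
\end{equation}
Fix $j$ with $1\le j\le d-1$. Let $\varphi_1,\dots,\varphi_{n-1}$ be the coordinate functions of the equivariant map
\[
 V\longrightarrow\Hom(K,W),\qquad w\longmapsto A_{22}(w)^{j-1}A_{21}(w).
\]
Their span~$\Phi$ is a quotient of the $\Gamma$-module $\Hom(K,W)^*$. By~\eqref{eq:product}, we can write $P=\sum_i\psi_i\varphi_i$ with polynomials~$\psi_i$ that are homogeneous of degree $d-j$.

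Choose coordinates on~$V$ in which a maximal compact subgroup of~$H$ acts unitarily. On homogeneous polynomials of a fixed degree, consider the Hermitian product $\langle f,f'\rangle=\overline{f'}(\partial)f$, where the bar conjugates the coefficients. It is positive definite and invariant under unitary maps. The compact subgroup is Zariski dense in~$H$, so the orthogonal projection onto $D_j(P)$ is $H$-equivariant. We have
\[
 0\ne\langle P,P\rangle=\sum_i\langle P,\psi_i\varphi_i\rangle=\sum_i\langle\overline{\psi_i}(\partial)P,\varphi_i\rangle,
\]
and $\overline{\psi_i}(\partial)P\in D_j(P)$. Hence the projection $\Phi\to D_j(P)$ is nonzero, and by irreducibility it is surjective.

Thus each of the pairwise non-isomorphic irreducible modules $D_1(P),\dots,D_{d-1}(P)$ occurs in $\Hom(K,W)^*$. Counting dimensions yields $n-1\ge\dim D(P)-2$.
\end{proof}

Let $E_1$ and~$E_2$ be the standard $m$-dimensional modules of the two factors of $\SL_m\times\SL_m$. This group acts on $m\times m$ matrices by $Y\mapsto gYh^\T$. The space $D_j(\det Y)$ is spanned by the $j\times j$ minors, and it is isomorphic to $\Lambda^jE_1^*\otimes\Lambda^jE_2^*$. For $1\le j\le m-1$, these modules are irreducible and pairwise non-isomorphic. As $\sum_{j=0}^m\binom mj^2=\binom{2m}{m}$, we obtain the bound of~\cite{LR17} for the determinant in the following form.

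\begin{corollary}\label{cor:det}
For $m\ge2$, every regular determinantal representation of a nonzero multiple of $\det Y$ that respects $\SL_m\times\SL_m$ has size at least $\binom{2m}{m}-1$.
\end{corollary}

\section{Bounds on Equivariant Representations of $F_m$}\label{sec:lower}

Our main lower bound concerns the forms defined in~\eqref{eq:F}. No regularity is assumed in it.

\begin{theorem}\label{thm:lower}
For every $m\ge3$, the form~$F_m$ is characterized by its symmetries, and
\[
 \dc(F_m)=m+2,\qquad \edc(F_m)\ge\binom{2m}{m}-1 .
\]
\end{theorem}

\begin{corollary}\label{cor:nopoly}
On the forms that are characterized by their symmetries, $\edc$ is not bounded by any polynomial in $\dc$. It is not even bounded by $O(c^{\dc})$ for any constant $c<4$.
\end{corollary}

We prove Theorem~\ref{thm:lower} in the remainder of this section. The equation $\dc(F_m)=m+2$ follows from~\eqref{eq:F}, since $F_m$ has degree $m+2$. Throughout, we write
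\[
 \delta=\det Y\qquad\text{and}\qquad\omega=v^\T\adj(Y)\,u,
\]
so that $F_m=(tx-yz)\delta-t\omega$. The group $H=\SL_m\times\SL_m$ and an involution~$\tau$ act by
\[
 (g,h):(Y,u,v)\mapsto(gYh^\T,gu,hv),\qquad \tau:(Y,u,v)\mapsto(Y^\T,v,u),
\]
leaving $t,x,y,z$ fixed. They preserve $\delta$ and~$\omega$, and hence~$F_m$.

\begin{lemma}\label{lem:char}
The form~$F_m$ is characterized by its symmetries.
\end{lemma}

\begin{proof}
Let $M$ be the matrix in~\eqref{eq:F}. Let $P$ be a form of degree $m+2$ that is invariant under all linear maps fixing~$F_m$. These include all scalings of the rows and columns of~$M$ by factors whose total product is one. Therefore every monomial of~$P$ contains exactly one variable from each row and each column of~$M$.

Under permutations of the last $m$ rows and of the last $m$ columns, such monomials fall into three orbits: those divisible by~$tx$, those divisible by~$yz$, and those divisible by~$t$ but not by~$x$. Up to signs, these permutations are realized in~$H$. Thus the $H$-invariant combinations of these monomials form a space of dimension at most three, and we get
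\[
 P=a_1\,tx\delta+a_2\,yz\delta+a_3\,t\omega\qquad\text{with }a_1,a_2,a_3\in\CC.
\]

Adding the first or the third row of~$M$ to the second row preserves the zero pattern and the determinant. The former operation changes~$P$ by $(a_1+a_2)\,ty\delta$. The latter replaces $x$ by $x+u_1$ and $\omega$ by $\omega+u_1\delta$, so it changes~$P$ by $(a_1+a_3)\,tu_1\delta$. Hence $a_2=a_3=-a_1$, which means $P=a_1F_m$.
\end{proof}

Now let $A$ be a determinantal representation of~$F_m$ of size~$n$ that respects $H$ and~$\tau$. We substitute $x=0$ and $z=-1$. This gives an affine map $B(y,t,Y,u,v)$ that still respects $H$ and~$\tau$, with
\[
 \det B=y\delta-t\omega .
\]
We apply Lemma~\ref{lem:lift} to~$B$ with $\Gamma=H$. Let $K$, $C$, and~$S$ be the resulting $H$-modules and the Schur complement from~\eqref{eq:blocks} and~\eqref{eq:schur}. Then we have
\begin{equation}\label{eq:detS}
 S(0)=0\qquad\text{and}\qquad\det S=\varepsilon\cdot(y\delta-t\omega),\quad\varepsilon(0)\ne0.
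\end{equation}
We expand $S=S_0+S_1+S_2+\cdots$, where $S_j$ is homogeneous of degree~$j$ in $(Y,u,v)$. The coefficients of~$S_j$ are functions of $(y,t)$ that are holomorphic near zero. For fixed $(y,t)$, each~$S_j$ is $H$-equivariant. We write $\varepsilon_0(y,t)$ for the value of~$\varepsilon$ at $(Y,u,v)=0$.

Let $k=\dim K=\dim C$. At the origin, $\det S$ vanishes to order at least~$k$, and $y\delta-t\omega$ vanishes to order exactly $m+1$. Hence $k\le m+1$. For $m\ge3$, the only nontrivial irreducible $\SL_m$-modules of dimension at most $m+1$ are the standard module and its dual. So each of $K$ and~$C$ either has trivial $H$-action, or is the direct sum of one of
\[
 E_1,\quad E_1^*,\quad E_2,\quad E_2^*
\]
and a trivial module of dimension $k-m\in\{0,1\}$.

The next lemma is the only place where we use~$\tau$.

\begin{lemma}\label{lem:factor}
One of the two factors of~$H$ acts trivially on both $K$ and~$C$.
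\end{lemma}

\begin{proof}
Suppose not. Then $K=K''\oplus K'$ and $C=C''\oplus C'$, where $K''$ and~$C''$ are trivial of dimension $k-m$, and $K'$ and~$C'$ are $m$-dimensional irreducible modules that belong to different factors. Transposing~$B$ exchanges $K$ and~$C$ up to duality. We may therefore assume that $C'$ belongs to the first factor.

For fixed $(y,t)$, the map $S_0:K\to C$ is a homomorphism of $H$-modules. By Schur's lemma, all its blocks vanish except possibly $K''\to C''$. If $k=m+1$, let $e(y,t)$ denote this entry. If $k=m$, put $e=1$. Let $S_1'$ be the block $K'\to C'$ of~$S_1$. The terms of degree~$m$ in $(Y,u,v)$ in~\eqref{eq:detS} give
\begin{equation}\label{eq:degm}
 e\cdot\det S_1'=\varepsilon_0\,y\,\delta .
\end{equation}
In particular, $S_1'$ is not identically zero.

The space of triples $(Y,u,v)$ is the $H$-module $(E_1\otimes E_2)\oplus E_1\oplus E_2$, and $S_1'$ maps it equivariantly to $\Hom(K',C')$. The latter module is irreducible of dimension~$m^2$, so it must be isomorphic to $E_1\otimes E_2$. Hence $C'\cong E_1$ and $K'\cong E_2^*$. In the corresponding bases, Schur's lemma gives $S_1'=c(y,t)\,Y$ for a holomorphic function~$c$, and~\eqref{eq:degm} becomes
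\[
 e\,c^m=\varepsilon_0\,y .
\]
The right-hand side vanishes to order one at the origin, so $c(0,0)\ne0$. It follows that $e(0,t)=0$ for all small~$t$. In particular, $k=m+1$.

Applying Schur's lemma to the other three blocks, we find holomorphic functions $a$ and~$b$ with
\[
 S_1=\begin{pmatrix}0&b(y,t)\,v^\T\\ a(y,t)\,u&c(y,t)\,Y\end{pmatrix}.
\]
Now set $y=0$. Then $S_0=0$, so the part of degree $m+1$ in $(Y,u,v)$ of $\det S$ is $\det S_1=-abc^{m-1}\omega$. Comparing with~\eqref{eq:detS}, we obtain
\[
 a(0,t)\,b(0,t)\,c(0,t)^{m-1}=\varepsilon_0(0,t)\,t .
\]
The right-hand side has a simple zero at $t=0$. Thus \emph{exactly one} of the numbers $a(0,0)$ and $b(0,0)$ is zero.

By~\eqref{eq:schur}, $Z(B)$ is the kernel of the derivative of~$S$ at the origin. So $Z(B)$ contains the coordinate subspace of the variables~$u$ if and only if $a(0,0)=0$, and it contains that of the variables~$v$ if and only if $b(0,0)=0$. It therefore contains exactly one of these two subspaces. But $\tau$ exchanges them, which contradicts Lemma~\ref{lem:Z}.
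\end{proof}

\begin{lemma}\label{lem:slice}
For all sufficiently small $y_0\ne0$, the matrix $B(y_0,0,0,0,0)$ has corank one.
\end{lemma}

\begin{proof}
Set $(y,t)=(y_0,0)$ and $u=v=0$. By Lemma~\ref{lem:factor}, the entries of each~$S_j$ are polynomials in~$Y$ that are invariant under one of the two factors of~$H$. Such a polynomial is a polynomial in~$\delta$, because either factor can move an invertible matrix~$Y$ to $\operatorname{diag}(\det Y,1,\dots,1)$. Hence $S_1,\dots,S_{m-1}$ vanish under our substitution, and $S-S_0$ vanishes to order at least~$m$ at $Y=0$.

Let $r$ be the corank of $S_0(y_0,0)$. It equals the corank of $B(y_0,0,0,0,0)$. After constant row operations, $r$ rows of~$S_0$ are zero, so $\det S$ vanishes to order at least $rm$ at $Y=0$. By~\eqref{eq:detS}, we have $\det S=\varepsilon y_0\delta$, which vanishes to order exactly~$m$. This excludes both $r=0$ and $r\ge2$.
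\end{proof}

For $y_0$ as in Lemma~\ref{lem:slice}, the map $Y\mapsto B(y_0,0,Y,0,0)$ is a regular determinantal representation of $y_0\det Y$. It has size~$n$ and respects~$H$. Corollary~\ref{cor:det} yields $n\ge\binom{2m}{m}-1$, which completes the proof of Theorem~\ref{thm:lower}.

\section{An Equivariant Representation for Every Form}\label{sec:upper}

We now turn to the existence of equivariant representations. The group~$G_P$ is not assumed to be reductive here.

\begin{theorem}\label{thm:upper}
Every form~$P$ has an equivariant determinantal representation of size $\dim D(P)-1$. With $s=\dc(P)$, we have
\[
 \edc(P)\le\dim D(P)-1\le\binom{2s}{s}-1 .
\]
\end{theorem}

Together with Theorem~\ref{thm:lower} for $m=s-2$, this answers the problem quoted in the Introduction.

\begin{corollary}\label{cor:main}
For every $s\ge5$,
\[
 \binom{2s-4}{s-2}-1\ \le\ \max\{\edc(P):\dc(P)\le s\}\ \le\ \binom{2s}{s}-1 .
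\]
This holds whether $P$ ranges over all forms or only over those that are characterized by their symmetries. In both cases the maximum is $\Theta(4^s/\sqrt s)$.
\end{corollary}

The construction extends the representations of quadrics, permanents, and determinants in~\cite{LR17}, which build on Grenet's representation of the permanent~\cite{Gre11}. The space $D(P)$, and the estimate of its dimension by counting minors, are familiar from the method of partial derivatives~\cite{NW97}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d$ be the degree of~$P$. For $d=1$, the $1\times1$ matrix $(P)$ is an equivariant representation. For $d\ge2$, write $D_j=D_j(P)$ and $W=D_1\oplus\dots\oplus D_{d-1}$. Define
\[
 A(w)=J-\partial_w:\ D_d\oplus W\longrightarrow D_0\oplus W,
\]
where $J$ is zero on~$D_d$ and the identity on~$W$. Both spaces have dimension $\dim D(P)-1$, and $A$ is affine in~$w$.

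The block $W\to W$ of $A(w)$ is $I-N$, where $N$ equals $\partial_w$ on $D_2,\dots,D_{d-1}$ and is zero on~$D_1$. Since $N$ is nilpotent, this block has determinant one and inverse $I+N+\dots+N^{d-2}$. The Schur complement $D_d\to D_0$ therefore maps~$P$ to
\[
 -\partial_w^{\,d}P=-d!\,P(w).
\]
With the bases $P$ of~$D_d$ and $-d!$ of~$D_0$, and the same basis in both copies of~$W$, we get $\det A(w)=P(w)$.

Every $g\in G_P$ acts invertibly on each~$D_j$, and this action commutes with~$J$. By~\eqref{eq:chain}, we have $A(gw)\circ g=g\circ A(w)$. So the actions of~$g$ on $D_0\oplus W$ and on $D_d\oplus W$ form a direct lift, and $A$ is equivariant.

Finally, let $P=\det A'$ with an affine matrix~$A'$ of size~$s$. A directional derivative of a $j\times j$ minor of~$A'$ is a linear combination of $(j-1)\times(j-1)$ minors with constant coefficients. Hence the span of all minors of~$A'$, including the empty minor~$1$, contains $D(P)$. There are $\sum_{j=0}^s\binom sj^2=\binom{2s}{s}$ such minors.
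\end{proof}

\section{Representations for Pfaffians and Sums of Products}\label{sec:exact}

The forms~$F_m$ were designed to make the gap as large as possible. Superpolynomial gaps also occur for familiar forms, and for these the construction of Section~\ref{sec:upper} is exactly optimal.

\begin{theorem}\label{thm:exact}
Let $P$ and~$H$ satisfy the hypotheses of Proposition~\ref{prop:regular}. If the singular locus $\{w\in V:\nabla P(w)=0\}$ has codimension at least five in~$V$, then $\edc(P)=\dim D(P)-1$.
\end{theorem}

\begin{proof}
By an argument of von zur Gathen~\cite{vzG87} (see also~\cite[Sect.~3.3]{LR17}), every determinantal representation~$A$ of~$P$ is regular. Indeed, the matrices of corank at least two form a variety of codimension four, so its preimage under~$A$ is empty or has codimension at most four. This preimage lies in the singular locus of~$P$, hence it is empty. As $P(0)=0$, the matrix $A(0)$ has corank one. The claim now follows from Proposition~\ref{prop:regular} and Theorem~\ref{thm:upper}.
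\end{proof}

Let $\Pf_m$ be the Pfaffian of a generic skew-symmetric $2m\times2m$ matrix, and let
\[
 \SP_m=\sum_{i=1}^3\ \prod_{j=1}^m x_{ij}.
\]

\begin{corollary}\label{cor:examples}
For $m\ge3$, the forms $\Pf_m$ and $\SP_m$ are characterized by their symmetries, and
\begin{align*}
 \edc(\Pf_m)&=2^{2m-1}-1, & \dc(\Pf_m)&\le m^{O(1)},\\
 \edc(\SP_m)&=3\cdot2^m-5, & \dc(\SP_m)&\le3m-2 .
\end{align*}
\end{corollary}

\begin{proof}
A layered algebraic branching program with $N$ vertices yields a determinantal representation of size $N-1$~\cite[Prop.~3.1]{IL17}. The Pfaffian has such programs of polynomial size~\cite{MSV04}. For $\SP_m$, three internally disjoint paths of length~$m$ give one with $3m-1$ vertices. This proves the bounds on $\dc$.

For the Pfaffian, let $H=\SL_{2m}$ act by $X\mapsto gXg^\T$. Every invariant of this action is a polynomial in $\Pf_m$, so $\Pf_m$ is characterized by its symmetries. The space $D_j(\Pf_m)$ is spanned by the Pfaffians of the principal $2j\times2j$ submatrices (see, e.g.,~\cite{Sha15}). It is isomorphic to $\Lambda^{2j}(\CC^{2m})^*$. For $1\le j\le m-1$, these modules are irreducible and pairwise non-isomorphic. The singular locus consists of the matrices of rank at most $2m-4$, and it has codimension $\binom42=6$. So Theorem~\ref{thm:exact} applies, with
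\[
 \dim D(\Pf_m)=\sum_{j=0}^m\binom{2m}{2j}=2^{2m-1}.
\]

For $\SP_m$, we arrange the variables in three rows. Consider the scalings of the variables whose factors have product one in each row. The only monomials of degree~$m$ fixed by all of them are the three row products. These are permuted cyclically by a symmetry, so $\SP_m$ is characterized by its symmetries.

Let $T$ be the torus of all scalings whose factors have the same product in all three rows. Let $H$ be generated by~$T$, the even permutations within each row, and the cyclic shift of the rows. It is a finite extension of a torus, and it is generated by~$T$ and elements of order three. Hence it is admissible. For $1\le j\le m-1$, the space $D_j(\SP_m)$ has a basis consisting of the $3\binom mj$ products of $j$ distinct variables from a single row. These monomials have pairwise distinct $T$-weights, and $H$ permutes the lines they span transitively. Thus $D_j(\SP_m)$ is irreducible. For different~$j$ these modules are non-isomorphic, because $T$ contains the scalars. The singular locus consists of the points with at least two zeros in every row, and it has codimension six. So Theorem~\ref{thm:exact} applies, with $\dim D(\SP_m)=2+3(2^m-2)$.
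\end{proof}

\section{Conclusions}\label{sec:concl}

Every form has an equivariant determinantal representation, and in the worst case the required size is $\Theta(4^s/\sqrt s)$, where $s$ is the unrestricted optimum. One involution can account for this whole increase. The matrix of size $m+2$ in~\eqref{eq:F} respects $\SL_m\times\SL_m$, and our lower bound uses only the extension of this group by~$\tau$. The two bounds in Corollary~\ref{cor:main} differ asymptotically by a factor of~$16$, and we do not know the right constant.

We do not decide the separate question of Landsberg and Ressayre whether $\edc(\perm_m)$ is bounded by a polynomial in $\dc(\perm_m)$. By their theorem, it is equivalent to asking whether $\dc(\perm_m)=2^{\Omega(m)}$. Our results do show that a positive answer cannot come from a symmetrization procedure for all forms that are characterized by their symmetries. As $\SP_m$ shows, this remains true for forms that, like the permanent, are characterized by scalings and permutations of the variables and have only regular representations.

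\end{document}
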